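\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boG}{\mathcal{G}}
\newcommand{\boO}{\mathcal{O}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A halfspace theorem for constant mean curvature hypersurfaces
without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
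Mazet proved a halfspace theorem for a parabolic surface $\Sigma_0$ in a
$3$-manifold whose equidistant surfaces satisfy a mean curvature inequality
and three regularity conditions. We prove the theorem in every dimension
under just one condition: either the equidistant hypersurfaces have bounded
second fundamental form, or the ambient Ricci curvature is bounded below. We
show that it fails if both quantities are allowed to be unbounded, however
slowly they grow. We also treat foliations that are not equidistant, and
obtain a halfspace theorem for entire Killing graphs.
\end{abstract}

\section{Introduction}

Two hypersurfaces with the same constant mean curvature can seldom avoid
each other. The model statement is due to D.~Hoffman and W.~Meeks
\cite{HoMe}: planes are the only connected, properly immersed minimal
surfaces in a halfspace of $\R^3$. Similar halfspace theorems hold for
horospheres in $\mathbb H^3$ \cite{RodRos}, horocylinders in
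$\mathbb H^2\times\R$ \cite{HaRoSp} and certain minimal planes in $\Nil_3$
and $\Sol_3$ \cite{DaHa,DaMeRo}.

L.~Mazet \cite[Theorem 7]{Maz} found a common reason for these results. He
considers a parabolic surface $\Sigma_0$ in a $3$-manifold, with a one-sided
tubular neighborhood $\Sigma\times[0,\eps]$. The mean curvature of the
equidistant surfaces $\Sigma_t$ is at most $H_0$ if this is the non mean
convex side, and at least $H_0$ if it is the mean convex side. He proves
that a properly immersed surface of mean curvature $H_0$ in the
neighborhood, suitably oriented in the first case, is one of the $\Sigma_t$.
His theorem requires three more conditions:
\begin{itemize}
\item[(R1)] the projections $\Sigma_t\to\Sigma_0$ are uniformly
quasi-isometric;
\item[(R2)] the second fundamental forms of the $\Sigma_t$ are uniformly
bounded;
\item[(R3)] the neighborhood has bounded geometry.
\end{itemize}
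The proof relies on curvature estimates for stable surfaces.

For minimal hypersurfaces in a product $\Sigma\times\R$, with $\Sigma$
parabolic, (R3) has since been removed in all dimensions. H.~Rosenberg,
F.~Schulze and J.~Spruck \cite{RSS} assumed bounded sectional curvature,
G.~Colombo, M.~Magliaro, L.~Mari and M.~Rigoli \cite{CMMR} a lower Ricci
bound, and Q.~Ding \cite{Din} no curvature bound. In that setting the
$\Sigma_t$ are totally geodesic and the vertical translations are
isometries. We determine what is needed in the general setting. Our main
result reads as follows (the precise statement is Theorem~\ref{halfspace}).

\begin{thm*}
Let $\Sigma_0$ be a parabolic hypersurface, of any dimension, with a
one-sided tubular neighborhood. Assume that, in this neighborhood, either
(R2) holds or the Ricci curvature is bounded below.
\begin{enumerate}
\item On the non mean convex side, if the $\Sigma_t$ have mean curvature at
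most $H_0$, then every connected, properly immersed, well oriented $H_0$
hypersurface is one of the $\Sigma_t$.
\item On the mean convex side, if the $\Sigma_t$ have mean curvature at
least $H_0$, then every connected, properly immersed $H_0$ hypersurface is
one of the $\Sigma_t$.
\end{enumerate}
\end{thm*}

So (R2) alone is enough, and so is a weak form of (R3) alone. In view of
Ding's theorem one could hope to need no condition at all. This is false,
even in dimension $3$, under (R1) and with all the $\Sigma_t$ minimal. In
our counterexample (Theorem~\ref{counter}) the ambient curvature and the
second fundamental forms grow more slowly than any prescribed unbounded
function of the distance.

Under (R2) the proof does not use that the leaves are equidistant
(Theorem~\ref{foliated}). It then also gives the theorem of B.~Daniel,
W.~Meeks and H.~Rosenberg on entire minimal graphs in $\Nil_3$
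\cite{DaMeRo}, which lies outside the scope of \cite{Maz}, and extends it to
constant mean curvature Killing graphs in any dimension.

There are related results for other ambient spaces. E.~Gama, J.~de Lira,
L.~Mari and A.~de Medeiros \cite{GLMM} prove a barrier principle at infinity
under an area growth condition on the unknown submanifold. A.~Cucinotta and
A.~Mondino \cite{CuMo2} prove splitting theorems for manifolds with a
parabolic boundary component, under a one-sided bound on its second
fundamental form or a volume growth condition. In both works the lower bound
on the ambient curvature is tied to the value of the mean curvature, whereas
ours is arbitrary. T.~Colding and W.~Minicozzi \cite{CoMi} show that a power
of the distance between minimal hypersurfaces of $\R^{n+1}$ is superharmonic.
These three papers need no tubular neighborhood. Like \cite{Maz} we do, and
we do not know whether it can be dispensed with.

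We use no stable hypersurfaces. Let $t$ and $u$ be the distances to
$\Sigma_0$ and to the unknown hypersurface. The function $t+u$ is classical
in this subject \cite{Kas,CrKl,CuMo1}. Under a Ricci bound we restrict it to
the level sets of $t-u$. There it satisfies an elliptic inequality in which
no second fundamental form appears. The inequality has an error term of size
$u$, and the main work is to choose the level locally so that this error can
be absorbed.

Section~\ref{prelim} collects known tools and Section~\ref{nbhd} describes
the ambient spaces. In Section~\ref{graphs} we replace the hypersurface by
smooth graphs, which settles the case of (R2). Section~\ref{bisectors}
studies the level sets of $t-u$. The main theorem and the counterexample are
in Section~\ref{main}, and the last section gives applications.

\section{Preliminaries}\label{prelim}

The mean curvature of a hypersurface with respect to a unit normal is the
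divergence of this normal. An \emph{$H_0$ hypersurface} is one whose mean
curvature vector has constant length $H_0\ge0$. For surfaces, this
normalization is twice that of \cite{Maz}.

Throughout, $\Sigma$ is a connected $n$-manifold without boundary. A metric
on $\Sigma$ is \emph{parabolic} if there are $\psi_k\in C_c^\infty(\Sigma)$,
with $0\le\psi_k\le1$ and $\psi_k=1$ on an exhaustion of $\Sigma$, such that
$\int|D\psi_k|^2\to0$ (see \cite{Gri}). The symbol $D$ denotes the gradient
on $\Sigma$.

\subsection{Domains and their distance function}

Let $M=\Sigma\times[0,\eps]$ carry a Riemannian metric $g$, and put
$\Sigma_t=\Sigma\times\{t\}$.

\begin{defn}
Let $h$ be a smooth function on $M$. An open set $\Omega\supset\Sigma_0$ is
\emph{$h$-convex} if the following holds. Whenever
$q\in\partial\Omega\setminus\Sigma_\eps$ lies on the boundary of a small
geodesic ball $B\subset\Omega$, there is a smooth hypersurface $P\ni q$,
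disjoint from $\Omega$, whose mean curvature at $q$ with respect to the
outer normal of $B$ is at least $h(q)$.
\end{defn}

The \emph{height} of $\Omega$ is the function
$v(x)=\min\{t\,|\,(x,t)\notin\Omega\text{ or }t=\eps\}$. It is positive and
lower semicontinuous. We always write $\mu=\inf v$.

Let $u=d(\cdot,M\setminus\Omega)$. Let $p\in\Omega$ be the center of a
compact ball of radius larger than $u(p)$ that misses $\partial M$. Then $u$
is semiconcave near $p$. If $u$ has a second order expansion at $p$, then
\begin{equation}\label{laplace}
|\nabla u|=1,\qquad \nabla^2u(\nabla u,\nabla u)=0,\qquad
\Delta u\le-h(q)+\Lambda u\qquad\text{at }p.
\end{equation}
Here $q$ is the nearest point of $M\setminus\Omega$, and $\Ric\ge-\Lambda$
on the segment from $q$ to $p$. This is the usual Laplacian comparison: $u$
is linear on the segment, and $u\le d(\cdot,P)$ with equality there (see for
example \cite[Section 2]{GLMM}). A semiconcave function has a second order
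expansion almost everywhere, and the singular part of its Hessian is
non-positive. So the bound on $\Delta u$ also holds in the sense of
distributions.

\subsection{Elliptic estimates}\label{elliptic}

Let $\Sigma$ be complete. For a ball $B$ of radius $r$, we write $|B|$ for
its volume and $f_B=\fint_Bf$. Assume that, for all $r\le r_0$,
\begin{equation}\label{PI}
|2B|\le C|B|,\qquad \fint_B|f-f_B|\le Cr\fint_B|Df|.
\end{equation}
It is enough to know the second inequality with a fixed multiple of $B$ on
the right. After decreasing $r_0$, we have the following consequences, with
uniform constants \cite{HaKo}. There is $\kappa>1$ such that
\begin{equation}\label{sobolev}
\Big(\fint_B|f|^{2\kappa}\Big)^{1/\kappa}\le C\fint_B(r^2|Df|^2+f^2).
\end{equation}
If $\Psi$ is the maximal function of $|D\psi|$ over radii at most $r_0$, and
if $(L+1)r\le r_0$, then
\begin{equation}\label{maximal}
\int\Psi^2\le C\int|D\psi|^2,\qquad
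|\psi(x)-\psi_B|\le C_L\,r\,\Psi(x)\quad\text{for }x\in LB.
\end{equation}
Finally, let $a$ be a measurable field of symmetric endomorphisms with
$C^{-1}\le a\le C$. Let $f\ge0$ be locally Lipschitz with $\Div(aDf)\le Cf$
weakly in $2B$. Moser's iteration, which uses only \eqref{PI} (see
\cite{Sal1,Sal2}), gives the weak Harnack inequality for $f$ and the local
bound for the subsolution $(l-f)_++r^2l$:
\begin{gather}
\fint_Bf\le C\inf_Bf,\label{harnack}\\
l-\inf_Bf\le C\fint_{2B}(l-f)_++Cr^2l\qquad\text{for all }l\ge0.
\label{meanvalue}
\end{gather}

\section{$\eps$-half neighborhoods}\label{nbhd}

On $M=\Sigma\times[0,\eps]$ we put $\xi=\nabla t/|\nabla t|$ and
$H=\Div\xi$. Thus $H$ is the mean curvature of the leaves $\Sigma_t$. We
denote their shape operator by $A$.

\begin{defn}
$M$ is an \emph{$\eps$-half neighborhood} of $(\Sigma,g_0)$ if $g_0$ is
complete and $g=g_t+\dd t^2$, where $g_t$ is a smooth family of metrics on
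$\Sigma$.
\end{defn}

We handle the two sides of a hypersurface together by means of a sign. Given
$H_0\ge0$, we put $h=H_0$ for the non mean convex side and $h=-H_0$ for the
mean convex side. In both cases $\xi$ points away from $\Sigma_0$, and the
mean curvature hypothesis of \cite{Maz} becomes
$$H\le h\quad\text{on }M.$$

Let $S$ be a connected $H_0$ hypersurface, properly immersed in $M$ and
disjoint from $\Sigma_0$, whose boundary is empty or contained in
$\Sigma_\eps$. Let $\Omega$ be the component of $M\setminus S$ that contains
$\Sigma_0$. As in \cite{Maz}, $S$ is \emph{well oriented} if, near each
point of $S$ on $\partial\Omega$, the set $\Omega$ lies on the side of $S$
to which the mean curvature vector points. We call $S$ \emph{admissible} if
$h\le0$, or if $h>0$ and $S$ is well oriented.

\begin{lem}\label{reduction}
Let $g$ be any metric on $M$ with $H\le h$, and let $S$ be admissible. Then
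$\Omega$ is $h$-convex. If its height is constant, then $S$ is a leaf.
\end{lem}

\begin{proof}
We take for $P$ a sheet of $S$ through $q$. Its mean curvature is $\pm H_0$,
and it is $H_0$ if $S$ is well oriented. So it is at least $h$.

Assume $v\equiv\mu$. If $\mu=\eps$ there is nothing to prove. Otherwise $t$
attains its minimum $\mu$ on $S$. Near a minimum point, $S$ is a graph above
$\Sigma_\mu$ with mean curvature at least $h\ge H$. By the strong maximum
principle the set of minimum points is open in $S$, so it is all of $S$.
\end{proof}

A lower Ricci bound does not control $A$ (see Example~\ref{unbounded}), but
it controls $A$ in $L^2$ along each normal geodesic. In an $\eps$-half
neighborhood, let $J(x,t)$ be the volume density of $g_t$ with respect to
$g_0$. Let $a(x,t)=Jg_t^{-1}$, viewed as an endomorphism by means of $g_0$,
and put
$$\sigma=h-H.$$

\begin{lem}\label{riccati}
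Let $M$ be an $\eps$-half neighborhood with $H\le h$ and $\Ric\ge-\Lambda$,
and let $\eps'<\eps$. There is $C$ such that, for $0\le t'\le t\le\eps'$, we
have $0\le\sigma\le C$, $C^{-1}g_0\le g_t\le Cg_0$ and
\begin{equation}\label{holder}
|a(x,t)-a(x,t')|^2\le C(t-t')\big(\sigma(x,t)+t-t'\big).
\end{equation}
Moreover $(\Sigma,g_0)$ satisfies \eqref{PI}.
\end{lem}

\begin{proof}
The Riccati equation gives $\partial_tH\le\Lambda-|A|^2\le\Lambda-H^2/n$. If
$H$ were very negative at a height $t\le\eps'$, it would reach $-\infty$
before the height $\eps$. Hence $\sigma\le C$. Since $\sigma(x,t')\ge0$, an
integration gives
$$\int_{t'}^t|A|^2\le\sigma(x,t)+\Lambda(t-t').$$
As $\partial_tg_t=2g_t(A\cdot,\cdot)$, the Cauchy--Schwarz inequality gives
the bounds on $g_t$ and \eqref{holder}.

Small balls of $M$ centered on $\Sigma_{\eps'/2}$ satisfy the doubling and
Poincar\'e inequalities, by the theorems of Bishop--Gromov and Buser
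\cite{Bus}. There $g$ is uniformly equivalent to $g_0+\dd t^2$. Applying
these inequalities to functions independent of $t$, we get \eqref{PI}.
\end{proof}

\section{Construction of smooth graphs}\label{graphs}

In this section $g$ is an arbitrary metric on $M=\Sigma\times[0,\eps]$, not
necessarily complete. We write its volume element as $J\,\dd x\,\dd t$,
where $\dd x$ is a fixed smooth measure on $\Sigma$. For $p\in T_x^*\Sigma$
we define
$$F(x,t,p)=J\Big(|\dd t-p|-\frac{\la\dd t-p,\dd t\ra}{|\dd t|}\Big),\qquad
\boE(\psi)=\int_\Sigma F(x,0,\dd\psi)\,\dd x.$$
The integral $\int F(x,f,\dd f)\,\dd x$ is the area of the graph of $f$
minus the flux of $\xi$ through it. In a product,
$\boE(\psi)=\int(\sqrt{1+|D\psi|^2}-1)$ is the functional that defines
Ding's capacity \cite{Din}. The function $F$ is convex in $p$, and
\begin{equation}\label{Fquad}
0\le F\le\frac{J|p|^2}{2|\dd t|}.
\end{equation}

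\begin{thm}\label{foliated}
Assume that $-Kg\le\partial_tg\le Kg$ for a constant $K$. Assume that there
are $a_0>0$ and compactly supported Lipschitz functions $0\le\psi_k\le a_0$,
equal to $a_0$ on an exhaustion of $\Sigma$, with $\boE(\psi_k)\to0$. Then
every $H$-convex set has constant height. In particular, if $H\le h$, every
admissible hypersurface is a leaf.
\end{thm}

The height may be discontinuous, so we first approximate it. We denote by
$H[f]$ the mean curvature of the graph of $f$ with respect to its upward
normal.

\begin{lem}\label{approx}
Let $\Omega$ be $H$-convex, let $\mu<b<\eps$, and let $Q\subset\Sigma$ be
compact. There are smooth functions $v_i$, defined near $Q$, such that
$v_i\to\min(v,b)$ pointwise on $Q$, $\liminf_i\min_Qv_i\ge\mu$ and
$$\int_Q\big(H(x,v_i)-H[v_i]\big)_+\,\dd x\to0.$$
\end{lem}

\begin{proof}
The set $\Omega\cap\{t<b\}$ is $H$-convex. Let $u$ be the distance to its
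complement, and put
$$\tilde u(x,t)=\min_{0\le t'\le t}u(x,t').$$
This function is locally Lipschitz and non-increasing in $t$. It is positive
exactly where $t<\min(v,b)$. We work over a relatively compact neighborhood
of $Q$, in the set $O=\{0<\tilde u<\lambda\}$. For small $\lambda$, the
minimum defining $\tilde u$ on $O$ is attained at points to which
\eqref{laplace} applies. Locally in $O$, $\tilde u$ is an infimum of
uniformly semiconcave vertical translates of $u$. So it is locally
semiconcave. Its gradient never vanishes, because $u$ decreases at unit rate
towards a nearest point.

For a function $f$ with $\partial_tf\le0$ and $\nabla f\ne0$, put
$e=\nabla f/|\nabla f|$ and
$$E[f]=\frac{|\partial_tf|}{|\nabla f|}
\big(H|\nabla f|+\Delta f-\nabla^2f(e,e)\big)_+.$$
This is a continuous function of the $2$-jet of $f$. It is bounded in terms
of upper bounds for $|\nabla f|$ and $\nabla^2f$. Where $\tilde u<u$ we have
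$\partial_t\tilde u=0$. Where $\tilde u=u$, the function $\tilde u$ touches
$u$ from below, and we can use \eqref{laplace} and $|H(p)-H(q)|\le Cu(p)$.
Therefore $E[\tilde u]\le C\lambda|\partial_t\tilde u|$ almost everywhere in
$O$, with $C$ independent of $\lambda$. It follows that
$$\int_OE[\tilde u]\,\dd x\,\dd t\le C\lambda^2.$$

We mollify $\tilde u$ at scale $\tau$ in product charts, patch the results
with a partition of unity on $\Sigma$, and subtract $\tau t$. This gives
smooth functions $f_\tau\to\tilde u$ with $\partial_tf_\tau<0$. On compact
subsets of $O$ they are uniformly Lipschitz and uniformly semiconcave, and
their $2$-jets converge almost everywhere. For small $\tau$ and
$c\in[\lambda/3,2\lambda/3]$, the level set $\{f_\tau=c\}$ is the graph of a
smooth function $v_c$ near $Q$. This graph lies in
$\{\lambda/4\le\tilde u\le3\lambda/4\}$, and on it
$E[f_\tau]=|\partial_tf_\tau|(H-H[v_c])_+$. By a change of variables and
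dominated convergence,
$$\limsup_{\tau\to0}\int_{\lambda/3}^{2\lambda/3}\int_Q
\big(H(x,v_c)-H[v_c]\big)_+\,\dd x\,\dd c\le C\lambda^2.$$
So the inner integral is at most $C\lambda$ for some $\tau$ and $c$. Now let
$\lambda\to0$. These graphs stay in $\{t<\min(v,b)\}$ and eventually pass
above any given compact subset of it. This gives the other two assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{foliated}]
We first show that $|\partial_tF|\le K'F$, with $K'=(n+6)K/2$. Write
$F=J|\dd t-p|(1-\cos\phi)$, where $\phi$ is the angle between the unit
covectors $e_1,e_2$ in the directions of $\dd t-p$ and $\dd t$. If $G$ is
the $t$-derivative of the dual metric, then
$$\partial_t\cos\phi=-\tfrac12G(e_1-e_2,e_1-e_2)
+\tfrac12(1-\cos\phi)\big(G(e_1,e_1)+G(e_2,e_2)\big).$$
So $|\partial_t\cos\phi|\le2K(1-\cos\phi)$. The logarithmic derivatives of
$J$ and $|\dd t-p|$ are bounded by $(n+1)K/2$ and $K/2$, and the estimate
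follows.

We may assume $\mu<\eps$. Choose $0<\delta\le a_0$ with $K'\delta\le1/2$ and
$b=\mu+\delta<\eps$. Fix $k$ and put $f=\mu-\delta/4+\delta\psi_k/a_0$.
Apply Lemma~\ref{approx} on a compact neighborhood of $\supp\psi_k$. For
large $i$, the function $\eta=(f-v_i)_+$ is supported in $\supp\psi_k$ and
satisfies $\eta\le\delta$. The first variation formula gives
$$\int\big(F_p\cdot\dd\eta+\eta\,\partial_tF\big)\,\dd x
=\int(H[v_i]-H)\,\eta J\,\dd x\ge-o(1),$$
where $F$ is evaluated at $(x,v_i,\dd v_i)$. On $\{\eta>0\}$, convexity
gives $F_p\cdot\dd\eta\le F(x,v_i,\dd f)-F$. It also gives
$F(x,v_i,\dd f)\le F(x,v_i,\dd\psi_k)$. Since $\eta\,\partial_tF\le F/2$, we
obtain
$$\int_{\{v_i<f\}}F(x,v_i,\dd v_i)\,\dd x
\le2e^{K'\eps}\boE(\psi_k)+o(1).$$
Over a fixed compact set we have $F\ge c\min(|p|,|p|^2)$ for some $c>0$, and
$f=\mu+3\delta/4$ for large $k$. Let $i\to\infty$ and then $k\to\infty$. By
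lower semicontinuity of the total variation, $\min(v,\mu+3\delta/4)$ is
almost everywhere equal to a constant $c_0\ge\mu$.

Suppose that $v(x_0)<c_0$ at some point. Minimizing $v+Ld(\cdot,x_0)^2$ near
$x_0$, with $L$ large, we find a point $x_1$ where $v<c_0$ and where a
smooth function touches $v$ from below. The hypersurface $P$ at
$(x_1,v(x_1))$ is then not vertical. Hence $v<c_0$ near $x_1$, a
contradiction. So $c_0=\mu$, and $v=\mu$ almost everywhere. By lower
semicontinuity $v\equiv\mu$. The last assertion follows from
Lemma~\ref{reduction}.
\end{proof}

\section{Construction of bisectors}\label{bisectors}

In this section $M$ is an $\eps$-half neighborhood with $H\le h$ and
$\Ric\ge-\Lambda$, where $\Lambda\ge0$. The set $\Omega$ is $h$-convex with
$\mu<\eps$. We fix $\eps'\in(\mu,\eps)$ and apply Lemma~\ref{riccati}.
Integrals and divergences on $\Sigma$ refer to $g_0$.

Let $\delta>0$ be small, with $\delta<\mu$ if $\mu>0$. The positive
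constants $c$ and $C$ below \emph{do not depend on $\delta$}. All balls will
have radius at most $C\sqrt\delta$, so Subsection~\ref{elliptic} applies to
them. We put
$$b=\mu+\delta<\eps',\qquad s_0=\max(0,\mu-\delta),\qquad
\bar v=\min(v,b),\qquad m(x,\rho)=\inf_{B(x,\rho)}\bar v.$$

\subsection{The elliptic inequality}

Let $u=d(\cdot,M\setminus\Omega)$, $w=t+u$ and $z=t-u$. The function $z$ is
non-decreasing in $t$. The level set $\{z=s\}$ is the bisector between
$\Sigma_s$ and $M\setminus\Omega$. On the open set
$\boO=\{(x,s)\,|\,s_0<s<\bar v(x)\}$ we define
$$T(x,s)=\max\{t\le(s+b)/2\,|\,z(x,t)\le s\},\qquad W=2T-s,\qquad
U=\Phi(W),$$
where $\Phi(y)=y-(b-y)^2/(4\delta)$. We have $s\le W\le b$. On
$[b-2\delta,b]$ we have $1\le\Phi'\le2$ and $\Phi''=-1/(2\delta)$.

An index $s$ denotes the restriction to the level $s$. We put
$a_s=a(\cdot,T_s)$ and $X_s=a_sDU_s$. We put $\sigma_s=\sigma(\cdot,T_s)$
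where $W_s<b$, and $\sigma_s=0$ elsewhere.

\begin{lem}\label{bisector}
The function $W$ is locally Lipschitz on $\boO$ and non-decreasing in $s$,
and $W_s\le\bar v$. Wherever $W_s$ is defined on $B(y,\rho/2)$,
\begin{equation}\label{Wlower}
W_s\ge\min\big(m(y,\rho),\,s+c\rho\big).
\end{equation}
Almost everywhere in $\boO$,
\begin{equation}\label{HJ}
c|DU|^2\le\partial_sU\le C|DU|^2.
\end{equation}
Finally there is $C_1$ such that, for almost every $s$,
\begin{equation}\label{super}
\nu_s:=-\Div X_s+C_1(W_s-s)\ \ge\ c\big(\sigma_s+\delta^{-1}|DU_s|^2\big)
\end{equation}
in the sense of distributions on $\{\bar v>s\}$. In particular $\nu_s$ is a
non-negative measure.
\end{lem}

\begin{proof}
Let $(x,s)\in\boO$ and $p=(x,T(x,s))$. If $z(p)<s$, then $W=b$ near $(x,s)$.
Assume that $z(p)=s$. Then $w(p)=W(x,s)\le b$. Moreover $u(p)>0$, since
otherwise $p=(x,s)$, which belongs to $\Omega$. The ball of center $p$ and
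radius $u(p)$ lies in $\{s\le t\le b\}$, so \eqref{laplace} applies near
$p$.

No shortest segment from $p$ to $M\setminus\Omega$ starts in the direction
$-\xi$, since it would end at $(x,s)\in\Omega$. By compactness of the set of
shortest segments, $\partial_tz=1-\partial_tu$ has a positive lower bound
near $p$. So $(x,t)\mapsto(x,z)$ is bi-Lipschitz near $p$. Near $(x,s)$, $T$
is the minimum of $(s+b)/2$ and the last component of the inverse map. Hence
$T$ and $W$ are locally Lipschitz.

Where $W<b$ we have $u(x,T)=T-s$. Differentiating, we get
$\partial_tu=1-1/\partial_sT$ and $\dd_xu=\dd_xT/\partial_sT$. The equation
$|\nabla u|=1$ becomes
$$\partial_sW=2\partial_sT-1=|\dd_xT|_{g_T}^2.$$
This gives \eqref{HJ} and the monotonicity in $s$.

If $v(x)<b$, then $u(x,t)\le v(x)-t$ for $t\le v(x)$, so $z(x,t)>s$ for
$t>(s+v(x))/2$. Thus $W_s\le\bar v$. If $W<b$, a point $(x',t')$ of
$M\setminus\Omega$ nearest to $p$ satisfies $v(x')\le t'\le W$ and
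$d(x,x')\le C(W-s)$. This gives \eqref{Wlower}, which is obvious if $W=b$.

Let $\eta(x,s)\ge0$ be Lipschitz with compact support in $\{W<b\}$. Since
$\Delta t=H$, \eqref{laplace} gives $-\Delta w\ge\sigma-\Lambda u$. We test
this inequality with $\eta(x,z(x,t))$. The term containing $\partial_s\eta$
vanishes, because
$$\la\nabla z,\nabla w\ra=|\nabla t|^2-|\nabla u|^2=0.$$
In the coordinates $(x,s)$ the volume element is
$J\,\partial_sT\,\dd x\,\dd s$. We obtain
$$\iint\la a_sDW,D\eta\ra\,\dd x\,\dd s\ge
\iint\eta\Big(\sigma_s-\frac\Lambda2(W-s)\Big)
\big(1+|\dd_xT|^2_{g_T}\big)J\,\dd x\,\dd s.$$
We replace $\eta$ by $\eta\,\Phi'(W)$. Since $W-s\le2\delta$ and $\delta$ is
small,
$$\iint\la X_s,D\eta\ra\ge\iint\eta
\big(c\sigma_s+c\delta^{-1}|DU|^2-C_1(W-s)\big).$$
For any $\eta\ge0$ with compact support in $\boO$, we apply this to
$\eta\min(1,(k(b-U)-1)_+)$. The derivative of the second factor contributes
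a non-positive term on the left. Letting $k\to\infty$, we get the same
inequality for $\eta$. Slicing in $s$ gives \eqref{super}.
\end{proof}

From now on we use only levels for which \eqref{super} holds. The function
$f=U_s-\Phi(s)$ lies between $W_s-s$ and $2(W_s-s)$, and
$\Div(a_sDf)\le C_1f$. So \eqref{harnack} gives
\begin{equation}\label{Waverage}
\fint_B(W_s-s)\le C\big(\inf_B\bar v-s\big)\qquad
\text{if }s_0<s<\inf_{2B}\bar v.
\end{equation}

\subsection{Comparison of two bisectors}

The error $C_1(W_s-s)$ in \eqref{super} is small only when $s$ is close to
$\bar v$. So we must use different levels on different balls. The next lemma
estimates the cost of a change of level. Its test function comes from the
theory of elliptic equations with measure data \cite{BoGa,KiMa}.

\begin{lem}\label{flux}
There is $\gamma>2$, independent of $\delta$, with the following property.
Let $L\ge1$ and $0<\beta<1$. Let $B$ be a ball of radius $r$, and let
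$s_0<s<\inf_{2B}\bar v$. Let $I\subset(s_0,b)$ be an interval with
$|I|\ge r^2/L$ and $\inf_B\bar v-\inf I\le Lr^2$, and put
$I'=\{s'\in I\,|\,s'<s\}$. Let $0\le\chi\le1$ have compact support in $B$,
with $|D\chi|\le L/r$. Then
\begin{multline*}
\frac1{|I|}\int_{I'}\frac1r\int\chi^{\gamma-1}|X_s-X_{s'}|\,\dd x\,\dd s'\\
\le\beta\Big(\int\chi^\gamma\dd\nu_s
+\frac1{|I|}\int_{I'}\int\chi^\gamma\dd\nu_{s'}\,\dd s'\Big)
+C_{L,\beta}\,r^2|B|.
\end{multline*}
\end{lem}

\begin{proof}
We choose $\gamma$ with $12/\gamma\le1-1/\kappa$ and put $\alpha=1/\gamma$.
In this proof the constants may depend on $L$. For $s'\in I'$ we put
$$Y=U_s-U_{s'}\ge0,\qquad G=1+Y/r^4,\qquad Z=X_s-X_{s'}.$$
Note that $s-s'\le Lr^2$.

\emph{Step 1: $\fint_BG^{1/3}\le C$.} For $\lambda\in[s',s]$ let
$f_\lambda=U_\lambda-\Phi(s')+r^2$. For almost every $\lambda$ we have
$\Div(a_\lambda Df_\lambda)\le C_1f_\lambda$ in $2B$. Testing with the
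square of a cutoff function divided by $f_\lambda$, we get
$\fint_B|Df_\lambda|^2/f_\lambda^2\le C/r^2$. We integrate in $\lambda$ and
use \eqref{HJ} to obtain $\fint_B(1/f_{s'}-1/f_s)\le C$. Moreover
$\fint_Bf_s\le Cr^2$ by \eqref{Waverage}. Since
$Y\le f_s^2(1/f_{s'}-1/f_s)$, H\"older's inequality gives
$\fint_BY^{1/3}\le Cr^{4/3}$.

\emph{Step 2: the change of coefficients.} Put $R=(a_s-a_{s'})DU_{s'}$ where
$W_s<b$, and $R=0$ elsewhere. Almost everywhere, $Z-R$ equals $a_sDY$ on the
first set and $a_{s'}DY$ on the second. Let
$\Theta=r^{-4}G^{-1-\alpha}|R|^2$. We have
$0\le T_s-T_{s'}\le C(r^2+Y)$. So \eqref{holder} gives
$$|R|^2\le C\big(r^2(\sigma_s+r^2)+Y\big)|DU_{s'}|^2.$$
By \eqref{HJ}, $|DU_{s'}|^2\le-Cr^4\partial_{s'}G$. Hence
$$\Theta\le Cr^2(\sigma_s+r^2)\,\partial_{s'}(G^{-\alpha})+C|DU_{s'}|^2.$$
We integrate in $s'$, using $0<G^{-\alpha}\le1$ and \eqref{super}:
\begin{equation}\label{Theta}
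\frac1{|I|}\int_{I'}\int\chi^\gamma\Theta\le
C\Big(\int\chi^\gamma\dd\nu_s
+\frac1{|I|}\int_{I'}\int\chi^\gamma\dd\nu_{s'}+r^2|B|\Big).
\end{equation}

\emph{Step 3: the estimate for fixed $s'$.} We define
\begin{gather*}
P=\fint_B\chi^\gamma r^2|DG|^2G^{-1-\alpha},\qquad
Q=\fint_B\chi^{\gamma-2}G^{1+\alpha},\\
N=1+\frac1{r^2|B|}\Big(\int\chi^\gamma\dd\nu_s+\int\chi^\gamma\Theta\Big).
\end{gather*}
Since $|Z|\le Cr^4|DG|+r^2\Theta^{1/2}G^{(1+\alpha)/2}$, we have
\begin{equation}\label{Z}
\frac1r\fint_B\chi^{\gamma-1}|Z|\le Cr^2(P+N)^{1/2}Q^{1/2}.
\end{equation}
By \eqref{super}, $-\Div Z\le\nu_s+C_1(W_{s'}-s')$. The last term has mean
at most $Cr^2$ on $B$, by \eqref{Waverage}. We test this inequality with
$\chi^\gamma(1-G^{-\alpha})$. Using $\la Z,DY\ra\ge c|DY|^2-C|R|^2$ and
\eqref{Z}, we get $P\le CN+C(P+N)^{1/2}Q^{1/2}$. So $P\le C(N+Q)$.

Let $f=\chi^{\gamma/2}G^{(1-\alpha)/2}$. By \eqref{sobolev},
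$$\Big(\fint_Bf^{2\kappa}\Big)^{1/\kappa}\le C(P+Q)\le C(N+Q).$$
We have $\chi^{\gamma-2}G^{1+\alpha}\le f^{2(1-2\alpha)}G^{4\alpha}$ and
$(1-2\alpha)/\kappa+12\alpha\le1$. So H\"older's inequality and Step~1 give
$Q\le C(N+Q)^{1-2\alpha}$. As $N\ge1$, it follows that
$Q\le CN^{1-2\alpha}$ and $P\le CN$. By \eqref{Z} and Young's inequality,
for every $\beta'>0$,
$$\frac1r\int\chi^{\gamma-1}|Z|\le Cr^2|B|N^{1-\alpha}
\le(\beta'N+C_{\beta'})\,r^2|B|.$$
We integrate in $s'$, use \eqref{Theta} and take $\beta'$ small.
\end{proof}

\section{The halfspace theorem}\label{main}

\subsection{The main theorem}

\begin{thm}\label{halfspace}
Let $(\Sigma,g_0)$ be a complete, connected, parabolic manifold of any
dimension. Let $H_0\ge0$ and $h=\pm H_0$. Let $M$ be an $\eps$-half
neighborhood of $\Sigma$ with $H\le h$. Assume one of the following:
\begin{itemize}
\item[(a)] $|A|$ is bounded on $M$;
\item[(b)] the Ricci curvature of $M$ is bounded below.
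\end{itemize}
Let $S$ be a connected $H_0$ hypersurface, properly immersed in $M$ and
disjoint from $\Sigma_0$, with boundary empty or contained in $\Sigma_\eps$.
If $h>0$, assume that $S$ is well oriented. Then $t$ is constant on $S$.

More generally, every $h$-convex subset of $M$ has constant height.
\end{thm}

By Lemma~\ref{reduction} it is enough to prove the last assertion.

\subsubsection{The second fundamental form is bounded}

Here $\partial_tg$ is bounded, and $\boE(\psi)\le\frac12\int|D\psi|^2$ by
\eqref{Fquad}. An $h$-convex set is $H$-convex because $H\le h$. So
Theorem~\ref{foliated} applies.

\subsubsection{The Ricci curvature is bounded below}

We may assume $\mu<\eps$, and we use the notation of
Section~\ref{bisectors}. Let
$$\boG=\{(y,\rho)\in\Sigma\times(0,\infty)\,|\,
m(y,\rho)-m(y,2\rho)\ge\rho^2\}.$$
Since $\mu\le\bar v\le\mu+\delta$, we have $\rho\le\sqrt\delta$ on $\boG$.

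It is enough to prove that $\boG$ is empty. Indeed, a sum over dyadic radii
and the lower semicontinuity of $\bar v$ then give
$\bar v(x)-m(x,\rho)\le\rho^2/3$ for all $x$ and $\rho$. Hence
$|\bar v(x)-\bar v(y)|\le d(x,y)^2/3$. So $\bar v$ is constant, and
$v\equiv\mu$.

Fix $\psi\in C_c^\infty(\Sigma)$. Let $0<\tau\le\sqrt\delta$ be so small that
$\bar v\ge\tau^2$ within distance $2$ of $\supp\psi$. We define
$$r(x)=\max\Big(\tau,\ \sup_{(y,\rho)\in\boG}
\big(\rho-\tfrac1{100}d(x,y)\big)\Big).$$
This function is $\frac1{100}$-Lipschitz, and $\tau\le r\le\sqrt\delta$.

Take a maximal family of disjoint balls $B(x_j,r_j/3)$, where $r_j=r(x_j)$.
The balls $B(x_j,r_j)$ cover $\Sigma$. Put $B_j=B(x_j,10r_j)$, and write
$j\sim k$ if $B_j$ meets $B_k$. In that case $r_k\le\frac{11}9r_j$. By the
doubling property, each $j$ has at most $C$ neighbors.

Let $0\le\chi_j\le1$ be equal to $1$ on $B(x_j,8r_j)$ and to $0$ outside
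$B(x_j,9r_j)$, with $|D\chi_j|\le1/r_j$. We put
$$\zeta_j=\frac{\chi_j^\gamma}{\sum_k\chi_k^\gamma},\qquad
\omega_{jk}=\zeta_kD\zeta_j-\zeta_jD\zeta_k.$$
Then $\chi_j^\gamma\le C\zeta_j$, $D\zeta_j=\sum_k\omega_{jk}$ and
$|\omega_{jk}|\le C(\chi_j\chi_k)^{\gamma-1}/r_j$.

Only the finitely many indices with $x_j$ within distance $1$ of $\supp\psi$
occur below. The constants depend neither on $\psi$ nor on $\tau$. We put
$m_j=\inf_{2B_j}\bar v$.

\begin{claim}\label{levels}
If $j\sim k$, then $\inf_{B_j}\bar v-m_k\le Cr_j^2$. There is a constant
$\theta\in(0,1]$ such that $m_j-\theta r_j^2\ge s_0$.
\end{claim}

\begin{proof}
We have $2B_k\subset B(x_j,64r_j)$. By the definition of $r$, the pairs
$(x_j,2^ir_j)$ with $i\ge1$ are not in $\boG$. So
$m(x_j,2r_j)-m(x_j,64r_j)\le Cr_j^2$, which gives the first assertion.

The second assertion is clear if $\mu>0$, or if $\mu=0$ and $r_j=\tau$.
Assume that $\mu=0$ and $r_j>\tau$. There is $(y,\rho)\in\boG$ with
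$\rho-d(x_j,y)/100>r_j/2$, so $2B_j\subset B(y,140\rho)$. Since
$m(y,\rho)\ge\rho^2$, \eqref{Wlower} gives $W_s\ge\rho^2$ on $B(y,\rho/2)$
for small $s>0$. We apply \eqref{Waverage} on $B(y,140\rho)$ and let
$s\to0$. This gives $m_j\ge m(y,140\rho)\ge c\rho^2\ge cr_j^2/4$.
\end{proof}

On $B_j$ we use the levels in $I_j=(m_j-\theta r_j^2,m_j)$. By
\eqref{Waverage} and Claim~\ref{levels},
\begin{equation}\label{small}
\fint_{B_j}(W_s-s)\le Cr_j^2\qquad\text{for }s\in I_j.
\end{equation}
We define
$$\bar X_j=\fint_{I_j}X_s\,\dd s,\qquad
e_j=\fint_{I_j}\int\zeta_j\,\dd\nu_s\,\dd s,\qquad \psi_j=\psi_{B_j}.$$
The next two claims estimate $\sum\psi_j^2e_j$ from above and from below.

\begin{claim}\label{upper}
$\displaystyle\sum_j\psi_j^2e_j\le C\int\psi^2r^2+C\int|D\psi|^2$.
\end{claim}

\begin{proof}
By \eqref{super} and \eqref{small},
$e_j\le\int\la\bar X_j,D\zeta_j\ra+Cr_j^2|B_j|$. Since $\omega_{jk}$ is
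antisymmetric,
\begin{equation}\label{sum}
\sum_j\psi_j^2e_j\le\frac12\sum_{j\sim k}\int
\la\psi_j^2\bar X_j-\psi_k^2\bar X_k,\omega_{jk}\ra
+C\sum_j\psi_j^2r_j^2|B_j|.
\end{equation}
Consider a pair $j\sim k$, say with $\psi_k^2\le\psi_j^2$, and write
$$\psi_j^2\bar X_j-\psi_k^2\bar X_k
=\psi_k^2(\bar X_j-\bar X_k)+(\psi_j^2-\psi_k^2)\bar X_j.$$
The difference $\bar X_j-\bar X_k$ is the mean of $X_s-X_{s'}$ over
$I_j\times I_k$. On the part where $s'<s$ we apply Lemma~\ref{flux} with
$B=B_j$, $I=I_k$ and $\chi=\chi_j\chi_k$. Its hypotheses hold with a uniform
$L$, by Claim~\ref{levels}. On the other part we exchange $j$ and $k$. Thus,
for any $\beta>0$,
$$\psi_k^2\int|\bar X_j-\bar X_k||\omega_{jk}|
\le\beta(\psi_j^2e_j+\psi_k^2e_k)+C_\beta\psi_j^2r_j^2|B_j|.$$
Next, \eqref{super} gives $\int\chi_j^\gamma|\bar X_j|^2\le Ce_j$, and
\eqref{maximal} gives $|\psi_j-\psi_k|\le Cr_j\Psi$ on $B_j$. So
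\begin{align*}
(\psi_j^2-\psi_k^2)\int|\bar X_j||\omega_{jk}|
&\le C|\psi_j|\,\frac{|\psi_j-\psi_k|}{r_j}\,(e_j|B_j|)^{1/2}\\
&\le\beta\psi_j^2e_j+C_\beta\int_{B_j}\Psi^2.
\end{align*}
Each index has at most $C$ neighbors. So, for a small constant $\beta$, the
terms containing $e_j$ are absorbed by the left side of \eqref{sum}. We
conclude with $\sum\psi_j^2r_j^2|B_j|\le C\int\psi^2r^2$ and
\eqref{maximal}.
\end{proof}

\begin{claim}\label{lower}
$\displaystyle\int_{\{r>\tau\}}\psi^2r^2
\le C\delta\sum_k\psi_k^2e_k+C\int|D\psi|^2$.
\end{claim}

\begin{proof}
We call $k$ \emph{active} if there is $(y,\rho)\in\boG$ with
$y\in B(x_k,r_k)$ and $\rho\ge r_k/3$. Note that $\rho\le r(y)\le1.01\,r_k$.

If $r(x)>\tau$, choose $(y,\rho)\in\boG$ with $\rho-d(x,y)/100>r(x)/2$, and
choose $k$ with $y\in B(x_k,r_k)$. Then $r(y)<2\rho$, so $k$ is active.
Moreover $d(x,x_k)\le102\,r_k$ and $r(x)\le3r_k$. By \eqref{maximal},
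$\psi(x)^2\le2\psi_k^2+C\Psi(x)^2$. Hence
$$\int_{\{r>\tau\}}\psi^2r^2\le
C\sum_{k\text{ active}}\psi_k^2r_k^2|B_k|+C\int|D\psi|^2.$$
It remains to prove that $e_k\ge c\delta^{-1}r_k^2|B_k|$ when $k$ is active.

Let $s\in I_k$ and $w_0=\inf_{B(y,2\rho)}W_s$. Then
$w_0\le m(y,2\rho)\le m(y,\rho)-\rho^2$, and $w_0\le s+C\rho^2$ by
\eqref{small}. As $\rho$ is small, \eqref{Wlower} gives
$W_s\ge w_0+\rho^2$ on $B(y,\rho/2)$.

Put $f=U_s-\Phi(s)$, $B'=B(x_k,4r_k)$ and $l=f_{2B'}\le Cr_k^2$. Since
$B(y,2\rho)\subset B'$, we have $f\ge\inf_{B'}f+\rho^2$ on $B(y,\rho/2)$. By
\eqref{meanvalue} and \eqref{PI},
$$\rho^2\le\big(f_{B(y,\rho/2)}-l\big)+\big(l-\inf_{B'}f\big)
\le Cr_k\fint_{2B'}|Df|+Cr_k^4.$$
For small $\delta$ the last term is absorbed, so
$\fint_{2B'}|DU_s|^2\ge cr_k^2$. Since $\zeta_k\ge c$ on $2B'$,
\eqref{super} gives the required bound on $e_k$.
\end{proof}

Claims~\ref{upper} and \ref{lower} give
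$$\int\psi^2r^2\le\tau^2\int\psi^2+C\delta\int\psi^2r^2+C\int|D\psi|^2.$$
We fix $\delta$ so small that $C\delta\le1/2$, and let $\tau\to0$. If
$(y,\rho)\in\boG$, then $r\ge\rho/2$ on $B(y,\rho)$, so
$$\rho^2\int_{B(y,\rho)}\psi^2\le C\int_\Sigma|D\psi|^2
\qquad\text{for all }\psi\in C_c^\infty(\Sigma).$$
This contradicts the parabolicity of $\Sigma$. So $\boG$ is empty, and
Theorem~\ref{halfspace} is proved.\qed

\subsection{Sharpness of the hypotheses}

The next result shows that (a) and (b) cannot both be dropped, and that
boundedness cannot be replaced by any rate of growth.

\begin{thm}\label{counter}
Let $n\ge2$ and $0<\eta<1/2$. Let $k:[0,\infty)\to(0,\infty)$ be
non-decreasing and unbounded. There is a complete half neighborhood
$M=\Sigma\times[0,1]$ of a parabolic $n$-manifold such that:
\begin{enumerate}
\item every $\Sigma_t$ is minimal, and
$e^{-4\eta}g_0\le g_t\le e^{4\eta}g_0$;
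\item $|A|+|\mathrm{Rm}|\le k(d(o,\cdot))$ outside a compact set, where
$o\in M$ is a base point and $\mathrm{Rm}$ is the curvature tensor of $M$;
\item $\Sigma\times(0,1)$ contains an entire minimal graph on which
$\inf t=0$.
\end{enumerate}
\end{thm}

\begin{proof}
It is enough to treat $n=2$, since we can then multiply by a flat torus. Let
$\ell_1\ge2$ and $\ell_{j+1}\ge2\ell_j$. For $x\in\R$ we put
$$s(x)=\sum_{j\ge1}\tanh(x/\ell_j),\qquad L=\frac1{s'},\qquad
v=\frac1{1+e^s}.$$
Then $0<s'\le1$, $s(\pm\infty)=\pm\infty$, and $|s|\le j+1$ on
$[-\ell_j,\ell_j]$. Each derivative of $\log L$ is bounded by a constant
independent of the $\ell_j$. We define
$$\lambda=\frac{2v-1}{v(1-v)}+\frac{v''}{1+v'^2},\qquad
f(x,t)=\eta\sin\frac{\lambda(x)(t-v(x))}\eta.$$
On $\R\times\mathbb S^1\times[0,1]$ we consider the metric
$$g=e^{2f}\dd x^2+L^2e^{-2f}\dd\theta^2+\dd t^2.$$
The area element $L\,\dd x\,\dd\theta$ of $\Sigma_t$ does not depend on $t$,
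and $|f|\le\eta$. This gives the first assertion. The metric
$\dd x^2+L^2\dd\theta^2$ is complete. It is conformal to the flat cylinder
$\dd s^2+\dd\theta^2$, so it is parabolic. The equivalent metric $g_0$ is
then complete and parabolic too.

The area of a rotational graph $t=y(x)$ is
$2\pi\int L\sqrt{1+e^{-2f}y'^2}\,\dd x$. Along $t=v(x)$ we have $f=0$ and
$\partial_tf=\lambda$. So this graph is minimal if and only if
$$\Big(\frac{Lv'}{\sqrt{1+v'^2}}\Big)'
=-\lambda\frac{Lv'^2}{\sqrt{1+v'^2}}.$$
Since $Lv'=-v(1-v)$, this equation reads
$$\Big(\log\frac{v(1-v)}{\sqrt{1+v'^2}}\Big)'=-\lambda v',$$
which holds by the choice of $\lambda$. As $v\to0$ when $x\to+\infty$, the
third assertion follows.

Finally, $\lambda$, $\lambda'$ and $\lambda''$ are bounded by $Ce^{|s|}$.
Hence $|A|+|\mathrm{Rm}|\le C_\eta e^{2|s|}$, with $C_\eta$ independent of
the $\ell_j$. We take $o$ in $\{x=0\}$, so that $d(o,\cdot)\ge|x|/2$. The
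second assertion holds if the $\ell_j$ are chosen with
$k(\ell_j/2)\ge C_\eta e^{2j+4}$.
\end{proof}

Products show that (a) does not imply (b). The converse implication also
fails.

\begin{example}\label{unbounded}
Let $\Sigma=\R\times\mathbb S^2\times\mathbb S^2$ and $\lambda=1+x^2$. Put
$f=\lambda^{-1/2}e^{-\lambda t}$ and
$\phi=-t/2-e^{-2\lambda t}/(4\lambda)$, and consider, for $0\le t\le1$,
$$g=\dd t^2+\dd x^2+\frac{e^{2\phi}}{\cosh^2x}
\big(e^{2f}g_{\mathbb S^2}\oplus e^{-2f}g_{\mathbb S^2}\big).$$
The hypersurface $\Sigma_0$ is minimal, and it is parabolic because it has
finite volume. We have $H=4\partial_t\phi\le0$, and $|A|$ is unbounded on
$\Sigma_0$. Since $\partial_t^2\phi+(\partial_tf)^2=0$, the warped product
formulas show that $\Ric$ is bounded on the $(x,t)$-plane. Along the
spheres, $\Ric$ is at least $c\cosh^2x$ minus a polynomial in $x$. So (b)
holds.
\end{example}

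\section{Applications to some ambient spaces}

\subsection{Entire Killing graphs}

Let $N=\Sigma\times\R$ carry a metric for which $\partial_t$ is a Killing
field, of length $\ell$. We give $\Sigma$ the quotient metric, so that
$N\to\Sigma$ is a Riemannian submersion. An \emph{entire graph} is the image
of a smooth section.

\begin{prop}\label{killing}
Assume that there are compactly supported Lipschitz functions
$0\le\psi_k\le1$, equal to $1$ on an exhaustion of $\Sigma$, with
$\int_\Sigma\ell^2|D\psi_k|^2\to0$. Let $\Sigma_0$ be an entire graph of
constant mean curvature $H_0$. Let $S$ be a connected, properly immersed
$H_0$ hypersurface without boundary, disjoint from $\Sigma_0$. If $H_0>0$
and $S$ lies on the non mean convex side, assume that $S$ is well oriented.
Then $S$ is a vertical translate of $\Sigma_0$.
\end{prop}

\begin{proof}
We choose the coordinate $t$ so that $\Sigma_0=\{t=0\}$ and
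$S\subset\{t>0\}$. Then $\partial_tg=0$ and $H=h$. If $\dd x$ is the volume
element of the quotient, then $J=\ell$ and $|\dd t|\ge1/\ell$. So
\eqref{Fquad} gives $\boE(\psi)\le\frac12\int\ell^2|D\psi|^2$. We apply
Theorem~\ref{foliated} with $\eps>\inf_St$, and conclude as in
Lemma~\ref{reduction}.
\end{proof}

\begin{example}
The hypothesis holds when $\ell$ is bounded and the quotient is parabolic.
No curvature bound is needed, and the graph itself need not be parabolic.
For $\Nil_3\to\R^2$ we recover \cite[Theorem 1.4]{DaMeRo}. For a product
$\Sigma\times\R$, the hypothesis of Theorem~\ref{foliated} is Ding's
$M$-parabolicity, and we recover \cite[Theorem 1.2]{Din}.
\end{example}

\subsection{Manifolds with disconnected boundary}

If $\Ric\ge-h^2/n$, then $\partial_tH\le(h^2-H^2)/n$. So the hypothesis
$H\le h$ needs to be checked only on $\Sigma_0$. This gives an extension of
the splitting theorems of A.~Kasue \cite{Kas} and of C.~Croke and B.~Kleiner
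\cite{CrKl}, in which $\Sigma$ is compact. Compared with \cite{CuMo2}, we
assume a tubular neighborhood, but nothing about the second fundamental form
or the volume growth.

\begin{prop}
Let $h\in\R$. Let $N^{n+1}$ be complete and connected, with $\Ric\ge-h^2/n$
and $\partial N=\Sigma\sqcup S$, where $S\ne\emptyset$. Assume that $\Sigma$
is a parabolic boundary component that has an $\eps$-half neighborhood in
$N\setminus S$. Assume that the mean curvature of $\Sigma$ with respect to
the inner normal is at most $h$, and that the mean curvature of $S$ with
respect to the outer normal is at least $h$. Then $N$ is isometric to
$\Sigma\times[0,L]$ with the metric $e^{2ht/n}g_0+\dd t^2$.
\end{prop}

\begin{proof}
By Lemma~\ref{riccati}, after decreasing $\eps$ the half neighborhood $M$ is
complete, hence closed in $N$. Let $L=d(\Sigma,S)\ge\eps$ and
$\Omega=\{p\in M\,|\,d(p,S)>L-\eps/2\}$. For this set $\mu=\eps/2$.

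Suppose that a ball contained in $\Omega$ touches $\partial\Omega$ at $q$.
Then $q$ is an interior point of a shortest geodesic to $S$. So a
hypersurface parallel to $S$ passes smoothly through $q$ and misses
$\Omega$. By the Riccati inequality its mean curvature is at least $h$. Thus
$\Omega$ is $h$-convex, and its height is constant by
Theorem~\ref{halfspace}.

It follows that every normal geodesic from $\Sigma$ reaches $S$ at time $L$.
So the normal exponential map is a diffeomorphism from $\Sigma\times[0,L)$
onto $\{d(\cdot,\Sigma)<L\}$. On this set $d(\cdot,\Sigma)+d(\cdot,S)=L$.
The set is therefore closed in $N\setminus S$, and so equal to it. Each
$\Sigma_t$ is parallel both to $\Sigma$ and to $S$, hence $H=h$. Equality in
the Riccati inequality gives $A=(h/n)\,\mathrm{id}$, which determines the
metric.
\end{proof}

\end{document}
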